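# An elementary proof of Zelditch's Siciak–Zaharjuta theorem on Grauert tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelditch proved that the extremal function built from the complexified Laplace eigenfunctions of a compact real-analytic Riemannian manifold is the Grauert tube function $\sqrt\rho$. We give a short proof that uses no parametrix, Fourier integral operator, stationary phase or Tauberian theorem. It rests on integration by parts against the single weight $(s^2-\rho)_+^B$ and one application of Hörmander's $\bar\partial$-estimate. It gives the optimal uniform rate $O(\log\lambda/\lambda)$ and does not require the tube to be small.

## 1. Introduction

Let $(M,g)$ be a closed connected real-analytic Riemannian manifold of dimension $n$. Let $(\varphi_j)$ be an orthonormal basis of $L^2(M)$ with
$$\Delta\varphi_j=\lambda_j^2\varphi_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.$$

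By a *Grauert tube* of radius $T\le\infty$ we mean a complexification $X$ of $M$ with two properties:

- the map $(x,\xi)\mapsto\exp_x(i\xi)$ continues to a real-analytic diffeomorphism from $\{|\xi|<T\}\subset TM$ onto $X$;
- the coefficients of $\Delta$ extend holomorphically to $X$.

Such tubes exist for small $T$. We allow every $T$ for which one exists, that is, every radius up to the maximal one considered in [Z2, §11.1]. The tube function is $u=\sqrt\rho=|\xi|$, and we write $M_s=\{u<s\}$.

Each $\varphi_j$ extends holomorphically to $X$ (see §2), and we use the same symbol for the extension. For $\zeta\in X$ put
$$\Pi_\lambda(\zeta)=\sum_{\lambda_j\le\lambda}|\varphi_j(\zeta)|^2,$$
$$\log\Phi^\lambda_M(\zeta)=\sup\Big\{\frac1\lambda\log\Big|\sum_{\lambda_j\le\lambda}a_j\varphi_j(\zeta)\Big| \;:\; a_j\in\mathbb C,\ \sum|a_j|^2=1\Big\}.$$

**Theorem.**

1. *We have $\log\Phi_M^\lambda=\frac1{2\lambda}\log\Pi_\lambda$.*
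2. *For every $r<T$ there is a constant $C$ such that*
$$\lambda^{-C}e^{2\lambda u(\zeta)}\le\Pi_\lambda(\zeta)\le\lambda^{C}e^{2\lambda u(\zeta)}\qquad(\zeta\in M_r,\ \lambda\ge2).$$
*In particular, $\lim_{\lambda\to\infty}\log\Phi_M^\lambda=\sqrt\rho$ at every point of $X$, with error $O(\log\lambda/\lambda)$ uniformly on compact sets.*

This contains the main theorem of [Z2], Theorem 1 there. That paper prints the factor $1/\lambda$ in part 1, but its proof in §10 gives $1/(2\lambda)$. The rate is optimal, because $u=0$ on $M$ and $\int_M\Pi_\lambda\asymp\lambda^n$.

### Previous work

Building on [Z1], Zelditch [Z2] deduces the theorem from a pointwise Weyl law for $\sum_{\lambda_j\le\lambda}e^{-2\lambda_ju}|\varphi_j|^2$. He proves that law by continuing a wave parametrix to the complex domain, then applying stationary phase and a Fourier Tauberian theorem.

Behind this approach lies Boutet de Monvel's theorem [BdM] that, for small radius, the complexified Poisson operator is an elliptic Fourier integral operator with complex phase. Detailed proofs were given by Lebeau [Le] and Stenzel [St]. Finer asymptotics were obtained by Zelditch [Z3], Chang–Rabinowitz [CR] and Paoletti [P], all by microlocal methods. Recent applications such as [GrS] quote the same machinery.

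Elementary arguments are known for growth bounds $e^{C\lambda_j}$ on complexified eigenfunctions [Li], and for decay bounds $e^{-c\lambda_j}$ on Fourier coefficients of analytic functions [Se, CP]. They do not identify the exponents, and identifying them is the content of the theorem.

### What is new

The contribution is the proof. For a holomorphic function $F$ and a large integer $B$, consider
$$I_F(s)=\int_X|F|^2(s^2-\rho)_+^B.$$
The main observation is the inequality
$$16\,I_{\Delta F}\le I_F''''.$$
It follows from the chain rule and has no error term, so it can be iterated without loss. This gives the sharp exponential decay of Fourier coefficients. A second-order inequality for the same integral gives the sharp exponential growth of eigenfunctions. These two estimates replace all of the microlocal analysis. Zelditch's pointwise Weyl law, which determines the exact power of $\lambda$, is neither used nor reproved.

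Several ideas are borrowed. The weight is modelled on the Hadamard–Riesz kernels [R], and similar weights occur in frequency-function arguments for unique continuation. Estimating Fourier coefficients through powers of $\Delta$ is the method of [Se]. The final step, which truncates a peak function, follows the familiar $\bar\partial$ proof of the Siciak–Zaharjuta theorem in $\mathbb C^n$.

## 2. Background

We use three standard facts.

**(A) Tube geometry** [GS, LS]. The function $\rho=u^2$ is strictly plurisubharmonic, and $u$ is plurisubharmonic. Near $M$ we have $\rho(z)=-\frac14D(z,\bar z)$, where $D$ is the holomorphic extension of the squared distance.

**(B) Eigenvalue counting.** We have $\#\{j:\lambda_j\le\lambda\}\le C(1+\lambda)^n$. This is the usual consequence of the min–max principle.

**(C) Hörmander's estimate** [H; D, Théorème 5.1]. Let $(X,\omega)$ be a Kähler manifold with a smooth plurisubharmonic exhaustion, and let $d\nu$ be its volume form. Suppose $\psi\in L^1_{\rm loc}$ satisfies $i\partial\bar\partial\psi+\operatorname{Ric}\omega\ge\omega$. For every $\bar\partial$-closed $(0,1)$-form $\alpha$ there is a function $v$ with $\bar\partial v=\alpha$ and
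$$\int_X|v|^2e^{-\psi}\,d\nu\le\int_X|\alpha|^2e^{-\psi}\,d\nu,$$
provided the right side is finite.

### Two identities

In holomorphic coordinates, with $\partial_a=\partial/\partial z^a$, write the extension of $\Delta$ as
$$P=-g^{ab}\partial_a\partial_b+b^a\partial_a.$$
The squared distance, differentiated in its first variable, satisfies $g^{ab}\partial_aD\,\partial_bD=4D$ by the Gauss lemma. On the diagonal it satisfies $\partial_a\partial_bD=2g_{ab}$. Hence, by (A),
$$g^{ab}\,\partial_a\rho\,\partial_b\rho=-\rho\ \text{ on }X,\qquad g^{ab}\,\partial_a\partial_b\rho=-\frac n2\ \text{ on }M.\tag{1}$$
The first identity holds near $M$, and therefore on all of $X$ by real analyticity.

### Extension of eigenfunctions

This is needed only for the statement of the theorem to make sense. Each $\varphi_j$ is real-analytic, so it extends to some $M_s$. Zerner's theorem [Ze] says that a holomorphic solution of a linear equation with holomorphic coefficients continues across any non-characteristic $C^1$ boundary point of its domain. By (1), each compact hypersurface $\partial M_s$ with $0<s<T$ is non-characteristic for $P-\lambda_j^2$. So $\varphi_j$ extends to $X$, as observed in [Z2, §11.1].

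### Conventions

Fix $0<r<R<T$. After decreasing $T$, we may assume that $X$ is relatively compact in a larger tube. Let $\omega=i\partial\bar\partial\rho$, with volume form $d\nu$. Constants $C,c>0$ and implied constants depend only on $(M,g),r,R,T$.

Since $u=|\xi|$, the function $u$ is Lipschitz and $|d\rho|\le Cu$. By compactness, each $\zeta\in\overline{M_R}$ is the centre of a holomorphic coordinate ball $\{|z|<1\}\subset X$ on which $\omega$ is comparable to the Euclidean metric, uniformly in $\zeta$.

## 3. Two differential inequalities

Let $P$ act on all smooth functions on $X$ by the formula above, and let $\bar P$ be its complex conjugate. Since $P$ contains only holomorphic derivatives, every holomorphic $F$ satisfies
$$P|F|^2=(PF)\,\bar F,\qquad P\bar P\,|F|^2=|PF|^2.\tag{2}$$

For an integer $B\ge5$ and $0\le s\le R$, put
$$\Gamma=s^2-\rho,\qquad W=\max(\Gamma,0)^B,\qquad I_F(s)=\int_X|F|^2\,W\,d\nu.$$
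The weight $W$ is $C^4$ in $(s,z)$ and compactly supported in $z$. Thus $I_F\in C^4[0,R]$ is nondecreasing, and it vanishes at $s=0$ together with its first three derivatives.

**Lemma 1.** *Fix $B$ sufficiently large, and let $m=2B+n-1$. For $0<s\le R$, every $j$, and every $F\in\mathcal O(X)$,*
$$I_{\varphi_j}''\le4\lambda_j^2\,I_{\varphi_j}+\Big(\frac ms+C\Big)I_{\varphi_j}',\tag{3}$$
$$16\,I_{PF}\le I_F''''.\tag{4}$$

*Proof.* Let $P^t$ and $(P\bar P)^t$ be the formal transposes for the bilinear pairing $\int fh\,d\nu$. They have smooth coefficients and the same principal parts as $P$ and $P\bar P$. For a $C^4$ function $w$ of one variable, the chain rule and (1) give
$$P^t\,w(\rho)=\rho\,w''+\Big(\frac n2+O(u)\Big)w'+O(|w|),\tag{5}$$
$$(P\bar P)^t\,w(\rho)=\rho^2w''''+O\big(\rho|w'''|+|w''|+|w'|+|w|\big),\tag{6}$$
with constants independent of $w$. To see the factor $\rho$ in front of $w'''$, note that each term containing $w'''$ carries three derivatives of $\rho$ of total order at most four. At least two of these are first derivatives, and $|d\rho|^2\le C\rho$.

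We apply (5) and (6) to $W$. It suffices to compute where $\Gamma>0$, and there $u<s$ and $\Gamma\le s^2$. Write $B_k=B(B-1)\cdots(B-k+1)$.

By (6), there is a constant $C_0$ *independent of $B$* such that
$$|(P\bar P)^tW|\le B_4\,\rho^2\Gamma^{B-4}+C_0B_3\,\rho\,\Gamma^{B-3}+C_0B_2\,\Gamma^{B-2}.$$
Fix $B\ge\max(5,C_0+3)$. Then $C_0B_2\le C_0B_3\le B_4$, so
$$|(P\bar P)^tW|\le B_4(\rho+\Gamma)^2\,\Gamma^{B-4}=B_4\,s^4\,\Gamma^{B-4}.$$
On the other hand,
$$\partial_s^4W=16B_4\,s^4\,\Gamma^{B-4}+48B_3\,s^2\,\Gamma^{B-3}+12B_2\,\Gamma^{B-2}.$$
Hence $16\,|(P\bar P)^tW|\le\partial_s^4W$. By (2) we have $I_{PF}=\int|F|^2(P\bar P)^tW\,d\nu$, and (4) follows.

Next, (5) and direct differentiation give
$$4P^tW=4B_2\,\rho\,\Gamma^{B-2}-\big(2nB+O(s)\big)\Gamma^{B-1},$$
$$\partial_s^2W=4B_2\,s^2\,\Gamma^{B-2}+2B\,\Gamma^{B-1}.$$
Subtracting, and using $\partial_sW=2Bs\,\Gamma^{B-1}$, we get
$$\partial_s^2W-4P^tW=2B\big(m+O(s)\big)\Gamma^{B-1}=\Big(\frac ms+O(1)\Big)\partial_sW.$$
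Integrate this against $|\varphi_j|^2\,d\nu$. Since $P|\varphi_j|^2=\lambda_j^2|\varphi_j|^2$ and $\partial_sW\ge0$, we obtain (3). ∎

The integral $I_F$ also controls the values of $F$. With $p=2B+2n$,
$$|F(\zeta)|^2\le C\,\delta^{-p}\,I_F\big(u(\zeta)+\delta\big)\qquad\big(0<\delta\le R-u(\zeta)\big).\tag{7}$$
Indeed, let $s=u(\zeta)+\delta$. On a coordinate ball of radius $c\delta$ about $\zeta$ we have $s-u\ge\delta/2$, and so $\Gamma=(s-u)(s+u)\ge\delta^2/2$. Now (7) follows from the sub-mean value inequality for $|F|^2$ on that ball.

## 4. Growth, decay and peak functions

**Lemma 2 (growth of eigenfunctions).** *For $\zeta\in M_r$,*
$$|\varphi_j(\zeta)|^2\le C(1+\lambda_j)^{p}\,e^{2\lambda_ju(\zeta)}.$$

*Proof.* Let $I=I_{\varphi_j}$ and $E=I'+2\lambda_jI$. By (3),
$$E'\le\Big(2\lambda_j+\frac ms+C\Big)E,$$
so $s^{-m}e^{-(2\lambda_j+C)s}E(s)$ is nonincreasing.

We bound its limit at $s=0$. From $W\le s^{2B}$ and $\partial_sW\le2Bs^{2B-1}$ we get
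$$s^{-m}E(s)\le(2B+2\lambda_js)\,s^{-n}\int_{M_s}|\varphi_j|^2\,d\nu.$$
Here $M_s$ is a bundle of $n$-balls of radius $s$ over $M$, and $\varphi_j$ is continuous. As $s\to0$ with $j$ fixed, the upper limit of the right side is therefore at most $C\|\varphi_j\|^2_{L^2(M)}=C$, with $C$ independent of $j$.

Hence $I'(s)\le E(s)\le Ce^{2\lambda_js}$ on $(0,R]$, and so $I(s)\le Ce^{2\lambda_js}$. Apply (7) with $\delta=(R-r)/(1+\lambda_j)$. ∎

**Lemma 3 (decay of coefficients).** *Let $F\in\mathcal O(X)$ and $a_j=\langle F,\varphi_j\rangle_{L^2(M)}$. Then*
$$|a_j|^2\le C(1+\lambda_j)^{p+2}\,e^{-2R\lambda_j}\,I_F(R).$$

*Proof.* For $k\ge0$ put
$$A_k=16^k\int_0^R I_{P^kF}(s)\,\frac{(R-s)^{4k}}{(4k)!}\,ds.$$
Apply (4) to $P^kF$ and integrate by parts four times. All boundary terms vanish, so
$$A_{k+1}\le16^k\int_0^RI''''_{P^kF}(s)\,\frac{(R-s)^{4k+4}}{(4k+4)!}\,ds=A_k.$$
Thus $A_k\le A_0\le R\,I_F(R)$ for all $k$.

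By the self-adjointness of $\Delta$, and by (7) at the points of $M$,
$$\lambda_j^{4k}|a_j|^2\le\|\Delta^kF\|_{L^2(M)}^2\le Cs^{-p}\,I_{P^kF}(s)\qquad(0<s\le R).$$
Insert this lower bound for $I_{P^kF}$ into $A_k$, and use
$$\int_0^Rs^p\,\frac{(R-s)^{4k}}{(4k)!}\,ds=\frac{p!\,R^{N}}{N!},\qquad N=4k+p+1.$$
With $x=2R\lambda_j$, this gives
$$|a_j|^2\,\frac{x^{N-p-1}}{N!}\le C\,I_F(R),$$
where $C$ is independent of $k$, $j$ and $F$.

If $x<p+1$, take $k=0$. Otherwise choose $k$ so that $x-4<N\le x$. Stirling's formula then gives $x^N/N!\ge N^N/N!\ge c\,e^x/\sqrt x$, and the lemma follows. ∎

The last lemma is a standard application of (C) and does not involve the Laplacian.

**Lemma 4 (peak functions).** *Let $\zeta\in M_r$, $\tau=u(\zeta)$ and $\mu\ge1$. There is $F\in\mathcal O(X)$ with*
$$F(\zeta)=1,\qquad I_F(s)\le C\mu^2e^{2\mu(s-\tau)}\quad(0<s\le R).$$

*Proof.* Use the coordinate ball centred at $\zeta$. Fix $\chi\in C_c^\infty(\{|z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|z|\le\frac12$. Put
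$$\theta(z)=\chi(\mu z),\qquad\psi=2\mu(u-\tau)+2n\,\chi(z)\log|z|+L\rho,$$
where terms containing $\chi$ are extended by zero.

Since $u$ is plurisubharmonic, $i\partial\bar\partial\psi+\operatorname{Ric}\omega\ge\omega$ for a constant $L>0$ independent of $\zeta$ and $\mu$. Also, $-\log(T^2-\rho)$ is a plurisubharmonic exhaustion of $X$. So (C) applies.

On the support of $\theta$ we have $\mu|u-\tau|\le C$. The form $\bar\partial\theta$ has size $O(\mu)$ and is supported in $\frac1{2\mu}\le|z|\le\frac1\mu$. This set has volume $O(\mu^{-2n})$, and $e^{-\psi}\le C\mu^{2n}$ on it. Hence there is $v$ with
$$\bar\partial v=\bar\partial\theta,\qquad\int_X|v|^2e^{-\psi}\,d\nu\le C\mu^2.$$

The function $F=\theta-v$ is holomorphic, so $v$ is continuous. Since $e^{-\psi}$ is not integrable near $\zeta$, we must have $v(\zeta)=0$. Thus $F(\zeta)=1$.

Finally, $\psi\le2\mu(u-\tau)+C$, so
$$\int_X|F|^2e^{-2\mu(u-\tau)}\,d\nu\le C\mu^2.$$
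The bound on $I_F(s)$ follows, because $W$ is bounded and supported in $\{u\le s\}$. ∎

## 5. Proof of the theorem

**Part 1.** By the Cauchy–Schwarz inequality and its equality case, the maximum of $|\sum_{\lambda_j\le\lambda}a_j\varphi_j(\zeta)|^2$ over unit vectors $(a_j)$ is $\Pi_\lambda(\zeta)$.

**Part 2, upper bound.** Sum the estimate of Lemma 2 over $\lambda_j\le\lambda$ and use (B).

**Part 2, lower bound.** Since $\Pi_\lambda\ge|\varphi_0|^2=1/\operatorname{vol}(M)$, we may assume that $\lambda$ is large. Let $\zeta\in M_r$ and $\tau=u(\zeta)$. Take $F$ from Lemma 4 with
$$\mu=\lambda-K\log\lambda,\qquad K=\frac{p+n+3}{R-r},$$
and let $a_j=\langle F,\varphi_j\rangle_{L^2(M)}$.

By Lemmas 2 and 3 and (B), the series $\sum a_j\varphi_j$ converges uniformly on $M_r$. Its sum is holomorphic and equals $F$ on $M$, so it equals $F$ on $M_r$. In particular,
$$\sum_ja_j\varphi_j(\zeta)=1.$$

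Lemmas 2, 3 and 4 together give
$$|a_j\varphi_j(\zeta)|\le C\mu\,(1+\lambda_j)^{p+1}\,e^{-(R-\tau)(\lambda_j-\mu)}.$$
Group the frequencies $\lambda_j>\lambda$ into unit intervals and use (B). For large $\lambda$, uniformly in $\zeta$,
$$\sum_{\lambda_j>\lambda}|a_j\varphi_j(\zeta)|\le C\lambda^{p+n+2}\,e^{-(R-r)(\lambda-\mu)}=\frac C\lambda\le\frac12.$$
By Cauchy–Schwarz, it follows that
$$\frac14\le\Big|\sum_{\lambda_j\le\lambda}a_j\varphi_j(\zeta)\Big|^2\le\|F\|^2_{L^2(M)}\,\Pi_\lambda(\zeta).$$

Now apply (7) on $M$ with $\delta=R/\mu$, followed by Lemma 4:
$$\|F\|^2_{L^2(M)}\le C\mu^p\,I_F(R/\mu)\le C\lambda^{p+2}e^{-2\mu\tau}.$$
Therefore
$$\Pi_\lambda(\zeta)\ge c\,\lambda^{-p-2}e^{2\mu\tau}\ge c\,\lambda^{-p-2-2Kr}\,e^{2\lambda\tau}.$$
Since $\lambda\ge2$, constant factors can be absorbed into the power of $\lambda$. This completes the proof. ∎
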